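# Exact Structure of Nonlinear Stochastic Dynamics near Fixed Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon, Ao and Thouless showed that a linear force with constant white noise splits into a part in detailed balance and a circulating part. We prove the nonlinear version near stable and unstable fixed points, allowing degenerate noise. The decomposition gives an exact Boltzmann-like stationary solution on a neighborhood independent of the noise strength. Its cost function and antisymmetric matrix have expansions to all orders in the noise strength. It exists for all nonlinear terms and all admissible noise matrices if and only if no nontrivial combination of the eigenvalues of the force matrix with nonnegative integer coefficients vanishes. For an individual system, it exists if and only if it exists as a formal power series. We also exhibit a quadratic force in the plane whose linear part is decomposable but which has no continuously differentiable cost function.

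## I. Introduction

In thermal equilibrium the stationary distribution can be read off from the forces, and no current flows. A driven system has neither property. One may still ask for a cost function that plays the part of the energy, with the rest of the force producing a circulating current.

Kwon, Ao and Thouless [1], following Ao [2], answered this question for a linear force $Fx$ and a constant diffusion matrix $D$. If no two eigenvalues of $F$ sum to zero, and the noise reaches every degree of freedom, then $F=-(D+Q)U$ with $U$ symmetric and $Q$ antisymmetric. They left the nonlinear problem open. They also noted that allowing $Q$ to depend on position can spoil the stationarity of the Boltzmann form.

In the limit of zero noise the cost function obeys a Hamilton–Jacobi equation [3]. It has a smooth solution near a linearly stable fixed point [4,5], although smoothness can fail globally [6]. Zhou and Li [7] constructed an antisymmetric matrix from a given differentiable solution. Near saddles, sharp results on transition rates take a smooth cost function as their starting point [8–10].

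At finite noise, a known stationary density yields a decomposition with an added divergence term [11]. The density has a weak-noise expansion near a stable fixed point [12]. Kwon and Ao [13] treated nonlinear terms perturbatively. Noh and Lee [14], and recently Lee and Trutnau [15], constructed families of forces that share a prescribed density.

The closest work is that of Hérau, Hitrik and Sjöstrand [16], who call the decomposition a supersymmetric structure. They proved its existence at each noise strength, given a positive stationary solution, and found a global counterexample to the existence of a smooth weak-noise exponent. They asked when the antisymmetric matrix can be controlled uniformly as the noise vanishes. Michel [17] gave a sufficient condition, which requires a known stationary solution with a noise-independent exponent and a circulating force of special form.

Here we settle the local existence problem for constant $D$, starting from the force alone. We know of no earlier result that gives an exact and uniformly controlled decomposition for a general nonlinear force near a saddle.

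Section II states the results. Section III constructs the decomposition to all orders in the noise. Section IV treats the resonances at which it fails. Section V makes it exact, and Section VI discusses its meaning. Two analytic lemmas are proved in the Appendix.

## II. Stating the Problem

Consider $\dot x=f(x)+\zeta(t)$ in $\mathbb R^d$, with Gaussian white noise of covariance $\langle\zeta(t)\zeta^\tau(t')\rangle=2\epsilon D\,\delta(t-t')$. The superscript $\tau$ denotes transposition. The density obeys

$$\partial_t\rho=-\nabla\cdot J[\rho],\qquad J[\rho]=f\rho-\epsilon D\nabla\rho. \tag{1}$$

The force is $C^\infty$ near the origin, $f(0)=0$, and $F=f'(0)$ is invertible. The matrix $D$ is constant, symmetric and nonnegative. We assume the condition on the noise that appears in Ref. [1]:

**(N)** The null space of $D$ contains no nonzero subspace invariant under $F^\tau$.

This is Kalman's controllability condition. It allows, for example, noise that acts on momenta only.

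We seek a function $\mathcal U$ and an antisymmetric matrix $Q$, both depending on $x$ and $\epsilon$, such that

$$f=-(D+Q)\nabla\mathcal U+\epsilon\,\mathrm{div}\,Q,\qquad(\mathrm{div}\,Q)_i=\partial_jQ_{ij}. \tag{2}$$

Repeated indices are summed. For $\epsilon>0$ and $\rho=e^{-\mathcal U/\epsilon}$, Eq. (2) is equivalent to

$$J[\rho]=\epsilon\,\mathrm{div}(Q\rho). \tag{3}$$

This current has zero divergence, so $\rho$ is exactly stationary. For constant $Q$ and quadratic $\mathcal U$ we recover Ref. [1].

A *regular decomposition* is a solution of Eq. (2) on a fixed neighborhood of the origin, for $0\le\epsilon\le\epsilon_0$, that is smooth in $x$ and has asymptotic expansions

$$\mathcal U\sim\sum_{n\ge0}\epsilon^n\mathcal U_n(x),\qquad Q\sim\sum_{n\ge0}\epsilon^nQ_n(x)$$

in every $C^m$ norm. A *formal decomposition* is a solution in formal power series in $x$ and $\epsilon$, with no requirement of convergence.

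Let $\lambda_\alpha$ be the eigenvalues of $F$. We call $F$ *resonant* if

$$\sum_\alpha m_\alpha\lambda_\alpha=0 \tag{4}$$

for some nonnegative integers $m_\alpha$, not all zero. Their sum is the order of the resonance.

**Theorem 1.** Every formal decomposition is the Taylor series of a regular decomposition. Hence a regular decomposition exists if and only if a formal one does.

**Theorem 2.** If $F$ is not resonant, a regular decomposition exists for every $f$ with linear part $F$ and every $D$ satisfying (N). The Taylor series of $\mathcal U$ is unique up to an additive series in $\epsilon$. If $F$ is resonant, there are a polynomial $f$ with linear part $F$ and a positive definite $D$ for which no formal decomposition exists.

**Theorem 3.** Let $D=I$ and $f=(x_1,\,-2x_2+x_1^2)$. On no neighborhood of the origin is there a $C^1$ function $\mathcal U$ with $f=-(I+Q)\nabla\mathcal U$, even if the antisymmetric matrix $Q(x)$ is allowed to be discontinuous and unbounded.

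All sinks and sources are nonresonant, and the resonant matrices form a set of measure zero. We need neither diagonalizability nor a lower bound on the sums in Eq. (4).

Below, a smooth function is called *flat* if its Taylor series at the origin vanishes. A family of functions is *negligible* if it and each of its $x$ derivatives are $O(\epsilon^N)$ for every $N$, uniformly on the domain considered.

## III. Decomposition of the Force

### A. The linear part

At order $\epsilon^0$, Eq. (2) reads

$$f=-(D+Q_0)\nabla\mathcal U_0, \tag{5}$$

which implies

$$H(x,\nabla\mathcal U_0)=0,\qquad H(x,p)=f(x)\cdot p+p\cdot Dp. \tag{6}$$

Take any formal solution, normalized by $\mathcal U_0(0)=0$. The constant term of Eq. (6) gives $D\nabla\mathcal U_0(0)=0$. The linear term then gives $F^\tau\nabla\mathcal U_0(0)=0$, so $\nabla\mathcal U_0(0)=0$. With $U=\mathcal U_0''(0)$ and $\bar Q=Q_0(0)$ we obtain

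$$F=-(D+\bar Q)U, \tag{7}$$

and $U$ is invertible. Define

$$F_*=-F-2DU=-(D-\bar Q)U=U^{-1}F^\tau U. \tag{8}$$

This matrix has the same eigenvalues as $F$. It satisfies (N), because $F_*^\tau=-F^\tau$ on the null space of $D$.

Along $\dot x=Fx$, the form $x^\tau Ux/2$ decreases at the rate $p\cdot Dp$, where $p=Ux$ obeys $\dot p=F_*^\tau p$. By (N), the decrease is strict on every nonzero orbit. Thus $F$ is hyperbolic, meaning that it has no imaginary eigenvalue. Also $U$ is positive on the stable subspace of $F$ and negative on the unstable subspace. The number $k$ of negative eigenvalues of $U$ therefore equals the number of unstable eigenvalues of $F$.

### B. Power series

At order $\epsilon^n$, with $n\ge1$, Eq. (2) reads

$$(D+Q_0)\nabla\mathcal U_n+Q_n\nabla\mathcal U_0=r_n, \tag{9}$$

where $r_n=\mathrm{div}\,Q_{n-1}-\sum_{l=1}^{n-1}Q_l\nabla\mathcal U_{n-l}$. Its scalar product with $\nabla\mathcal U_0$ is

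$$b\cdot\nabla\mathcal U_n=r_n\cdot\nabla\mathcal U_0,\qquad b=(D-Q_0)\nabla\mathcal U_0=f+2D\nabla\mathcal U_0. \tag{10}$$

The linear part of $b$ is $-F_*x$.

The scalar equations (6) and (10) suffice to recover the vector equations. Use $p=\nabla\mathcal U_0$ as coordinates, and suppose $\ell(p)\cdot p=0$. Differentiation gives $\ell_i=-p_j\partial\ell_j/\partial p_i$, and hence

$$\ell_i=\Theta_{ij}p_j,\qquad \Theta_{ij}=\int_0^1t\left(\frac{\partial\ell_i}{\partial p_j}-\frac{\partial\ell_j}{\partial p_i}\right)(tp)\,dt. \tag{11}$$

The matrix $\Theta$ is antisymmetric. Taking $\ell=-f-D\nabla\mathcal U_0$ gives $Q_0$, and taking $\ell=r_n-(D+Q_0)\nabla\mathcal U_n$ gives $Q_n$.

Now let $F$ be nonresonant. Equation (7) amounts to $FC+CF^\tau=-2D$ for $C=U^{-1}$, which has a unique symmetric solution. If $Cu=0$, this equation gives first $Du=0$ and then $CF^\tau u=0$. So $C$ is invertible by (N). This is the linear result of Ref. [1].

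Write $\mathcal U_0=\sum_{l\ge2}V_l$ and $f=Fx+\sum_{l\ge2}f_l$ in homogeneous parts. The part of Eq. (6) of degree $l\ge3$ is

$$(F_*x)\cdot\nabla V_l=f_{l-1}\cdot Ux+(\text{terms in }f_2,\dots,f_{l-2},V_3,\dots,V_{l-1}). \tag{12}$$

Put $F_*$ in triangular form. The operator on the left is then triangular on monomials of degree $l$, with eigenvalues $\sum m_\alpha\lambda_\alpha$, where $\sum m_\alpha=l$. It is invertible, so each $V_l$ is uniquely determined. The right side of Eq. (10) has no constant term, so the same argument solves that equation degree by degree. A formal decomposition therefore exists.

For uniqueness, apply $(\epsilon\nabla-\nabla\mathcal U)\cdot$ to Eq. (2). The matrix $Q$ drops out:

$$H(x,\nabla\mathcal U)=\epsilon\,\nabla\cdot(f+D\nabla\mathcal U). \tag{13}$$

This determines $b\cdot\nabla\mathcal U_n$ from $\mathcal U_0,\dots,\mathcal U_{n-1}$, and so determines $\mathcal U_n$ up to a constant.

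### C. From series to functions

We now start from any formal decomposition, resonant or not. We use the following lemma, of a type familiar from smooth normal form theory [18] and proved in the Appendix.

**Lemma A.** Let $X_s$, $0\le s\le1$, be a smooth family of vector fields vanishing at the origin, with a common hyperbolic linear part. On any sufficiently small closed ball, and for every flat $g$, the equation $X_s\cdot\nabla u_s=g$ has a flat solution that is smooth in $s$ as well. The ball does not depend on $g$.

By Borel's lemma there is a smooth function $\mathcal U^a$ with the Taylor series prescribed for $\mathcal U_0$. The error $e(x)=H(x,\nabla\mathcal U^a)$ is flat. We remove it by Moser's deformation method, setting

$$H_s(x,p)=H(x,\nabla\mathcal U^a+p)-(1-s)e(x).$$

The Hamiltonian vector field $X_s$ of $H_s$ has linear part $\dot x=-F_*x+2Dp$, $\dot p=F_*^\tau p$, which is hyperbolic. Lemma A, applied in phase space, gives a flat $G_s$ with $X_s\cdot\nabla G_s=e$.

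Let $\phi_s$ be the flow of the time-dependent Hamiltonian $G_s$. Then

$$\frac{d}{ds}(H_s\circ\phi_s)=(e-X_s\cdot\nabla G_s)\circ\phi_s=0.$$

Since $H_0(x,0)=0$, the map $\phi_1$ takes $\{p=0\}$ to a Lagrangian manifold on which $H_1=0$. Since $\phi_1$ differs from the identity by a flat map, this manifold is the graph of $\nabla u$ for a flat $u$. Thus $\mathcal U_0=\mathcal U^a+u$ solves Eq. (6).

Fix a small closed ball on which Lemma A applies to $b$, and on which $p=\nabla\mathcal U_0$ vanishes only at the origin. If $\ell$ is flat and $\ell\cdot p=0$, then

$$\Theta=(\ell p^\tau-p\ell^\tau)/|p|^2 \tag{14}$$

is smooth, flat and antisymmetric, and $\Theta p=\ell$. Any smooth antisymmetric matrix with the Taylor series of $Q_0$ solves Eq. (5) up to such an $\ell$. Equation (14) removes that error.

For $n\ge1$, proceed inductively. Choose smooth $\mathcal U_n$ and $Q_n$ with the prescribed Taylor series, and let $e_n$ be the right side of Eq. (9) minus the left side. It is flat. Solve $b\cdot\nabla u=e_n\cdot p$ by Lemma A. Then $\ell=e_n-(D+Q_0)\nabla u$ is flat and orthogonal to $p$. Adding $u$ to $\mathcal U_n$ and $\Theta$ to $Q_n$ solves Eq. (9).

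All orders are now solved on one ball. Borel's lemma in $\epsilon$ gives smooth $\mathcal U$ and $Q$ such that

$$f=-(D+Q)\nabla\mathcal U+\epsilon\,\mathrm{div}\,Q+R, \tag{15}$$

with $R$ negligible. We remove $R$ in Section V.

## IV. Singularities of the Decomposition

### A. Resonances

Let $l$ be the lowest order of a resonance of $F$. If $l=2$, the map $C\mapsto FC+CF^\tau$ on symmetric matrices is not onto. Equation (7) then has no solution for almost every positive definite $D$.

If $l\ge3$, then $V_2,\dots,V_{l-1}$ are uniquely determined, but the operator on the left of Eq. (12) is not onto. The map $f_{l-1}\mapsto f_{l-1}\cdot Ux$ is onto, because $U$ is invertible. Solvability therefore confines $f_{l-1}$ to a proper affine subspace. This proves the last assertion of Theorem 2.

### B. A saddle with no continuously differentiable cost function

We prove Theorem 3. The eigenvalues are $1$ and $-2$, so the linear theory applies, but there is a resonance of order three.

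Suppose $\mathcal U$ exists. Then $p=\nabla\mathcal U$ is continuous, is nonzero away from the origin, and satisfies

$$H=x_1p_1+(x_1^2-2x_2)p_2+p_1^2+p_2^2=0.$$

The graph of $\nabla\mathcal U$ is invariant under Hamilton's equations, by the following standard argument [19]. For any path in the neighborhood,

$$\tfrac14\int|\dot x-f|^2dt=\mathcal U(\text{end})-\mathcal U(\text{start})+\tfrac14\int|\dot x-f-2\nabla\mathcal U|^2dt.$$

Solutions of $\dot x=f+2\nabla\mathcal U$ exist by Peano's theorem, and they minimize the left side among paths with the same endpoints. They therefore obey Hamilton's equations with momentum $\nabla\mathcal U$. These equations are

$$\begin{aligned}\dot x_1&=x_1+2p_1,&\dot p_1&=-p_1-2x_1p_2,\\ \dot x_2&=x_1^2-2x_2+2p_2,&\dot p_2&=2p_2.\end{aligned} \tag{16}$$

For $p_2>0$, put $s=p_2=s_0e^{2t}$ and $x_1=e^{-t}v(s)$. The first line of Eq. (16) becomes $sv''+v=0$. This equation has Frobenius solutions

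$$v_1=s+O(s^2),\qquad v_2=1-s\ln s+O(s),$$

with $v_2'=-\ln s+O(1)$ and Wronskian $v_2v_1'-v_1v_2'=1$. Fix $s_1<1$ so that $0<v_1\le2s$ and $|v_2|\le2$ on $(0,s_1]$, and so that the neighborhood contains the square $|x_1|,|x_2|\le s_1$. Put $r=s_1/10$.

On the axis $x_1=0$ we have $2x_2p_2=|p|^2$, so $p_2$ has the sign of $x_2$. Follow the right half of the circle $|x|=r$ from $(0,r)$ to the first zero of $p_2$. There $x_1=x_*>0$ and $p_1\ne0$. We start orbits at points just before this zero, so that $s_0\to0^+$.

The equation $H=0$ shows that

$$v'(s_0)=\frac{x_1+p_1}{p_2}=\frac{2x_2-x_1^2-p_2}{p_1}$$

stays bounded, while $v(s_0)\to x_*$. Write $v=A_1v_1+A_2v_2$. The Wronskian gives $A_2\to x_*$ and $A_1/\ln s_0\to x_*$. For $s_0\le s\le s_1$ and small $s_0$ it follows that

$$|x_1|\le2|A_2|e^{-t}+2|A_1|\sqrt{s_0s_1}\le3r. \tag{17}$$

The quantity $\eta=x_2-s/2$ obeys $\dot\eta=-2\eta+x_1^2$, so $|\eta|\le s_1/4$. The orbits thus remain in the square.

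At any fixed $s\in(0,s_1]$, both $x_1=\sqrt{s_0/s}\,v(s)$ and $p_1=(\dot x_1-x_1)/2$ tend to zero with $s_0$. So does $\eta$, by Eq. (17) and its differential equation. Continuity of $\nabla\mathcal U$ gives

$$\partial_1\mathcal U(0,x_2)=0\qquad\text{for }0<x_2\le s_1/2.$$

On the other hand $A_1\to-\infty$, so for small $s_0$ the coordinate $x_1$ changes sign before $s$ reaches $s_1/2$. At the crossing $p_1\ne0$, because $(x_1,p_1)$ is a nonzero solution of a homogeneous linear system. Also $x_2>0$ there, because $p_2>0$, and $x_2=s/2+\eta\le s_1/2$. This contradicts the last display and proves Theorem 3.

By the Arzelà–Ascoli theorem, this force also has no family of solutions of Eq. (2) on a fixed neighborhood with $\mathcal U$ bounded in $C^2$ and $Q$ bounded in $C^1$ as $\epsilon\to0$.

## V. Exact Stationary Solutions

### A. Reduction to a linear problem

With $\rho=e^{-\mathcal U/\epsilon}$, Eq. (15) says that $J[\rho]=\epsilon\,\mathrm{div}(Q\rho)+\rho R$. It suffices to find, on a fixed neighborhood, a function $w$ and an antisymmetric matrix $\Psi$ such that

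$$J[\rho w]=\mathrm{div}(\epsilon wQ\rho+\Psi),\qquad w-1\text{ and }\Psi/\rho\text{ negligible}. \tag{18}$$

Then $\mathcal U-\epsilon\ln w$ and $Q+\Psi/(\epsilon\rho w)$ satisfy Eq. (3), with the same expansions as before.

We first extend the problem to $\mathbb R^d$. Let $\chi(x)=\chi_0(x/r)$ be a cutoff equal to one for $|x|\le r$ and to zero for $|x|\ge2r$. Multiply $\mathcal U-x^\tau Ux/2$, $Q-\bar Q$ and $R$ by $\chi$, and define $f$ everywhere by Eq. (15). Nothing changes for $|x|\le r$. On all of $\mathbb R^d$, the differences $f'-F$ and $\mathcal U''-U$ are bounded by $Cr+C_r\epsilon$.

Direct differentiation gives

$$-\rho^{-1}\nabla\cdot J[\rho w]=(L+c)w,\qquad L=\epsilon D_{ij}\partial_i\partial_j+\beta\cdot\nabla, \tag{19}$$

where $\beta=-f-2D\nabla\mathcal U$ and $c=-\rho^{-1}\nabla\cdot(\rho R)$. The function $c$ is negligible and supported in $|x|\le2r$. By fixing $r$ and then $\epsilon_0$ small, we arrange that

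$$|\beta'-F_*|\le\delta,\qquad|\beta-F_*x|\le\delta|x|+C\epsilon, \tag{20}$$

with $\delta$ as small as required below. All derivatives of $\beta$ of positive order are bounded uniformly in $\epsilon$.

Let $x_t$ be the diffusion generated by $L$. For $P=L+M(x)$, with $M$ a scalar or a matrix, the Feynman–Kac formula is

$$e^{tP}g=\langle T_t\,g(x_t)\rangle,\qquad\dot T_t=T_tM(x_t),\qquad T_0=I.$$

The Appendix proves the following estimate, in which $\|u\|_m=\sum_{l\le m}\epsilon^{l/2}\sup|\nabla^lu|$.

**Lemma B.** Suppose $|M|\le|F|+1$, the derivatives of $M$ are bounded uniformly in $\epsilon$, and $\delta$ is small enough. Let $u_0$ and $g$ be bounded with all their derivatives. Then $u(t)=e^{tP}u_0+\int_0^te^{t'P}g\,dt'$ satisfies, for every $m$,

$$\sup_t\|u(t)\|_m\le C_m\Big(\sup_t\|u(t)\|_0+\|u_0\|_m+\|g\|_m\Big), \tag{21}$$

with $C_m$ independent of $\epsilon$.

In particular, suppose that $g$ is negligible and that $\int_0^\infty|e^{tP}g|\,dt=O(\epsilon^N)$ uniformly for every $N$. With $u_0=0$, the functions $u(t)$ then converge locally with all derivatives. Their limit is negligible and solves $Pu=-g$.

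### B. Stable fixed points

Let $k=0$. We use an extension of the Fokker–Planck operator to currents, an idea found in Ref. [20].

Take $M=c+f'$. There are an inner product and a $\gamma>0$ such that $v\cdot Mv\le-\gamma|v|^2$ everywhere, so $|T_t|\le e^{-\gamma t}$. Lemma B gives a negligible vector field $S$ with $(L+c+f')S=R$.

Set $\sigma=\rho S$ and $\Xi_{ij}=J_i[\sigma_j]-J_j[\sigma_i]$. By Eq. (19),

$$\begin{aligned}\partial_j\Xi_{ij}&=J_i[\nabla\cdot\sigma]+\sigma_j\partial_jf_i-\nabla\cdot J[\sigma_i]\\&=J_i[\nabla\cdot\sigma]+\rho R_i.\end{aligned} \tag{22}$$

Hence $J[\rho+\nabla\cdot\sigma]=\mathrm{div}(\epsilon Q\rho+\Xi)$. Equation (18) holds with $w=1+\rho^{-1}\nabla\cdot\sigma$ and $\Psi=\Xi-\epsilon(w-1)Q\rho$.

### C. Unstable fixed points: the density

Let $k\ge1$. Choose coordinates $x=(y,z)$ along the unstable and stable subspaces of $F_*$, so that its two blocks have symmetric parts $\ge2\gamma$ and $\le-2\gamma$. By (N), the block $D_{yy}$ is nonzero. Choose $A\ge1$ with $A\,\mathrm{tr}D_{yy}-\mathrm{tr}D_{zz}\ge1$, and put $q=A|y|^2-|z|^2$. For small $\delta$ and $\epsilon$, Eq. (20) gives

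$$Lq\ge\gamma|x|^2+\epsilon,\qquad\nabla q\cdot D\nabla q\le C_1|x|^2. \tag{23}$$

The function $W=2-\arctan q$ lies between 0 and 4. Since $|\arctan''|\le\arctan'$, we have $LW\le-\epsilon/(1+q^2)$ when $\epsilon C_1\le\gamma$. Thus $(L+c)W\le0$ everywhere, and $(L+c)W\le-c_1\epsilon$ for $|x|\le2r$, with a fixed $c_1>0$. Itô's formula yields

$$\int_0^\infty e^{t(L+c)}|c|\,dt\le\frac{4\sup|c|}{c_1\epsilon}.$$

Lemma B gives a negligible $a$ with $(L+c)(1+a)=0$.

Replace $\rho$ by $\rho(1+a)$. This changes $\mathcal U$, $R$ and $\beta$ by terms negligible on all of $\mathbb R^d$, and it makes $c=0$. Equations (20) and (23) remain valid.

For any $w$ we have

$$J[\rho w]=\epsilon\,\mathrm{div}(wQ\rho)+j[w],\qquad j[w]=\rho\,[Rw-\epsilon(D+Q)\nabla w]. \tag{24}$$

If $Lw=0$, then $j[w]$ has zero divergence. It remains to choose $w$ and to write $j[w]=\mathrm{div}\,\Psi$, with $\Psi$ small compared with $\rho$ at every point.

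### D. Unstable fixed points: the current

By the Morse lemma there are coordinates $\xi$ on a small cube in which

$$2\mathcal U_0=-\xi_1^2-\dots-\xi_k^2+\xi_{k+1}^2+\dots+\xi_d^2.$$

We transform $j$ and $\Psi$ as tensor densities, which preserves their divergences.

Let $\mathcal N$ be the class of functions that, with each of their derivatives, are $O(\epsilon^Ne^{-\mathcal U_0/\epsilon})$ for every $N$. Equivalently, $g\in\mathcal N$ when $g/\rho$ is negligible. For $i\le k$, integration from $0$ to $\xi_i$ preserves $\mathcal N$, because the weight increases with $|\xi_i|$.

Suppose $j\in\mathcal N$ has zero divergence, and write $\xi'=(\xi_2,\dots,\xi_d)$. For $i\ge2$ set

$$\Psi_{i1}=-\Psi_{1i}=\int_0^{\xi_1}j_i\,d\xi_1-h_i(\xi'),$$

with all other entries zero. Then $\mathrm{div}\,\Psi=j$ provided that

$$\sum_{i\ge2}\partial_ih_i=j_1(0,\xi'). \tag{25}$$

Moreover $\Psi\in\mathcal N$ if each $h_i$ belongs to $\mathcal N$ on the surface $\xi_1=0$.

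If $k\ge2$, take $w=1$ and $h_2=\int_0^{\xi_2}j_1(0,\xi')\,d\xi_2$, with the other $h_i$ zero. This proves Eq. (18).

If $k=1$, the weight decreases in every direction of the surface. Fix a cutoff $\chi_1(\xi')$, supported inside the cube and equal to one near the origin, and define the flux

$$\Phi=\int g\,d\xi',\qquad g=\chi_1(\xi')\,j_1(0,\xi').$$

We claim that Eq. (25) is solvable near the origin when $\Phi=0$. Let $\omega$ be a bump function of unit integral and width $\sqrt\epsilon$, centered at zero. The operators $\Pi_ig=\omega(\xi_i)\int g\,d\xi_i$ preserve $\mathcal N$. Since $\Pi_d\cdots\Pi_2g=0$, we have

$$g=\sum_{i\ge2}g_i,\qquad g_i=(1-\Pi_i)\Pi_{i-1}\cdots\Pi_2g.$$

Each $g_i$ has zero integral in $\xi_i$, so we may set

$$h_i=\int_{-\infty}^{\xi_i}g_i\,d\xi_i=-\int_{\xi_i}^{\infty}g_i\,d\xi_i.$$

Using whichever integral runs away from the origin shows that $h_i\in\mathcal N$. This proves the claim. For $d=1$, the flux is $j_1(0)$ and the claim is immediate.

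### E. Cancelling the flux over a saddle

For $k=1$, write $\Phi[w]$ for the flux of $j[w]$. We know that $\Phi[1]=O(\epsilon^N)$ for every $N$, but it need not vanish. We cancel it with an exact counterpart of Kramers' current-carrying solution [21]. Specifically, we construct $w_*$ with

$$Lw_*=0,\qquad\|w_*\|_m\le C_m,\qquad|\Phi[w_*]|\ge c_2\epsilon^{d/2}, \tag{26}$$

where $c_2>0$ is fixed.

The coordinate $y$ is now a scalar, $y=\nu\cdot x$, where $F_*^\tau\nu=\lambda\nu$ and $\lambda>0$. Let $\psi_0$ be smooth, with $|\psi_0|\le1$ and $\psi_0(s)=\mathrm{sgn}\,s$ for $|s|\ge1$. Put $\psi=\psi_0(y\sqrt{A/\epsilon})$. Lemma B bounds $\|e^{tL}\psi\|_m$ uniformly in $t$ and $\epsilon$. A subsequence of the time averages of $e^{tL}\psi$ therefore converges locally, with all derivatives, to a function $w_*$ with the first two properties in Eq. (26).

For $\kappa=\gamma/C_1$, Eq. (23) gives $Le^{-\kappa q/\epsilon}\le0$. A path starting at $x$ thus reaches $\{q\le\epsilon\}$ with probability at most $e^{-\kappa(q(x)/\epsilon-1)}$. Until it does, $y$ keeps its sign and $\psi=\mathrm{sgn}\,y$. Hence, for a large fixed $Y$,

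$$\pm w_*(\pm Y\sqrt\epsilon,0)\ge\tfrac12.$$

Take any sequence $\epsilon\to0$. Along a subsequence, $w_*(\sqrt\epsilon X)$ converges locally with all derivatives to a bounded Lipschitz function $w_\infty$. It is nonconstant by the last inequality, and it satisfies

$$D_{ij}\partial_i\partial_jw_\infty+(F_*X)\cdot\nabla w_\infty=0.$$

So $w_\infty(X)$ equals its own average over the linear diffusion started at $X$. Two such diffusions with the same noise and the same initial $y$ approach each other. Therefore $w_\infty=\varphi(y)$, where

$$(\nu\cdot D\nu)\varphi''+\lambda y\varphi'=0.$$

Here $\nu\cdot D\nu>0$ by (N). Thus $\varphi'$ is a nonzero multiple of a Gaussian.

Let $\Sigma$ be the tangent plane to $\{\xi_1=0\}$ at the origin, with unit normal $\hat n$, and put $v=(D+\bar Q)\nu$. On $\{\xi_1=0\}$, the density $\rho$ is bounded by a multiple of $e^{-|\xi'|^2/2\epsilon}$. Equation (24) and dominated convergence give

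$$\epsilon^{-d/2}\Phi[w_*]\to-e^{-\mathcal U_1(0)}(v\cdot\hat n)\int_\Sigma e^{-X^\tau UX/2}\,\varphi'(y)\,dS.$$

By Eq. (8), $Uv=-\lambda\nu$, so $v^\tau Uv=-\lambda\,\nu\cdot D\nu<0$. Since $U$ is positive on $\Sigma$, we have $v\cdot\hat n\ne0$, and the limit is nonzero. The sequence was arbitrary, so Eq. (26) holds for all small $\epsilon$.

Finally, set

$$w=1-\frac{\Phi[1]}{\Phi[w_*]}\,w_*.$$

Then $w-1$ is negligible, $Lw=0$, $j[w]\in\mathcal N$ and $\Phi[w]=0$. Section V D supplies $\Psi$. This proves Eq. (18) in every case, and with it Theorem 1. Together with Sections III B and IV A, it also proves Theorem 2.

## VI. Discussion

The linear decomposition survives arbitrary smooth nonlinear terms at every nonresonant fixed point, once the term $\epsilon\,\mathrm{div}\,Q$ is included. The condition of Ref. [1], that no two eigenvalues sum to zero, is the lowest member of the family of conditions that excludes Eq. (4). Theorem 3 shows that the next member can obstruct even a $C^1$ cost function. Smoothness near a saddle is therefore a real restriction in theories that assume it.

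For a regular decomposition, the Fokker–Planck operator factorizes as

$$-\nabla\cdot J[\,\cdot\,]=\nabla\cdot(D+Q)(\epsilon\nabla+\nabla\mathcal U).$$

Theorems 1 and 2 thus answer the local form of the question of Ref. [16] for these operators, with control of $Q$ to all orders.

The nonlinear term also displaces the critical point of the density. There $\nabla\mathcal U=0$, so Eq. (2) gives

$$x_\epsilon=\epsilon F^{-1}(\mathrm{div}\,Q_0)(0)+O(\epsilon^2).$$

Reference [1] suggested that the displacement might come from exponentially small current-carrying solutions. It is already present at first order in $\epsilon$, in agreement with the perturbative shift found in Ref. [13].

The results are local and assume constant $D$. We have not identified our solution with the steady state of a given global problem. Near a saddle, that state generally carries a net current, which the solution $\rho w_*$ of Section V E can supply. We also make no claim that $Q$ is unique; in three or more dimensions it is not [7].

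## Appendix

### Proof of Lemma A

Let $\Lambda$ be the common linear part. Choose coordinates $x=(y,z)$ in which its unstable and stable blocks have symmetric parts $\ge2\gamma$ and $\le-2\gamma$. Cut off $X_s-\Lambda x$ outside a small ball, so that $|X_s-\Lambda x|\le\gamma|x|/\sqrt5$ everywhere. Let $\phi_t$ be the resulting flow. Its derivatives of order $m\ge1$ in $(x,s)$ are $O(e^{K_m|t|})$.

The cone $\mathcal C_+=\{|z|\le2|y|\}$ is invariant for positive times, and within it $|y|$ grows at a rate at least $\gamma$. Hence, for $t\ge0$,

$$\phi_{-t}x\in\mathcal C_+\quad\Longrightarrow\quad|\phi_{-t}x|\le\sqrt5\,e^{-\gamma t}|x|.$$

The same holds for $\phi_tx$ and the cone $\mathcal C_-=\{|y|\le2|z|\}$.

Extend $g$ with compact support. A partition of unity that is homogeneous of degree zero splits it as $g_++g_-$, where $g_\pm$ is smooth, flat and supported in $\mathcal C_\pm$. Define

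$$u_s(x)=\int_0^\infty\big[g_+(\phi_{-t}x)-g_-(\phi_tx)\big]\,dt.$$

By flatness, each derivative of order $m$ of the integrand is bounded by $C|x|^Ne^{(K'_m-N\gamma)t}$ for every $N$, with $K'_m$ independent of $N$. So $u_s$ is smooth and flat. Differentiation along the flow gives $X_s\cdot\nabla u_s=g_++g_-=g$. The ball on which $X_s$ was left unchanged does not depend on $g$.

### Proof of Lemma B

We use Bernstein's method in a metric adapted to the noise, in the spirit of hypocoercive estimates [22].

Rescale $x=\sqrt\epsilon X$. The diffusion matrix becomes $D$, the norms $\|\cdot\|_m$ become ordinary $C^m$ norms, and the bounds on the derivatives of $\beta$ and $M$ persist. Differentiating the Feynman–Kac formula shows that $u$ solves $\partial_tu=Pu+g$, with all spatial derivatives bounded on bounded time intervals.

Put $K=|F|+4$. By (N), the matrix

$$G=2\int_0^\infty e^{-t(F_*+K)}D\,e^{-t(F_*+K)^\tau}dt$$

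is positive definite. It satisfies $F_*G+GF_*^\tau=2D-2KG$. Change the spatial coordinates linearly so that $G=I$, leaving the components of $u$ alone. For small $\delta$,

$$p\cdot\beta'p\le p\cdot Dp-(K-1)|p|^2. \tag{A1}$$

Let $\Gamma_l=|\nabla^lu|^2$ and $E_l=|D^{1/2}\nabla\nabla^lu|^2$, summing over all indices. We argue by induction on $m$. Let $B$ be the quantity in parentheses in Eq. (21), and assume $\Gamma_l\le CB^2$ for $l<m$.

Differentiate the equation $l$ times, with $1\le l\le m$, and take the scalar product with $\nabla^lu$. There are $l$ terms in which exactly one derivative falls on $\beta$, and Eq. (A1) applies to each. The undifferentiated $M$ contributes at most $(|F|+1)\Gamma_l$. The remaining terms involve $g$ or lower derivatives of $u$, and contribute at most $\Gamma_l+CB^2$. Therefore

$$\tfrac12(\partial_t-L)\Gamma_l\le-E_l+lE_{l-1}-\Gamma_l+CB^2. \tag{A2}$$

For $l=0$ the same inequality holds without the term $lE_{l-1}$, since $\Gamma_0\le B^2$.

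Set $Z=\sum_{l=0}^m(m!/l!)\,\Gamma_l$. In the corresponding sum of Eq. (A2), all the terms $E_l$ cancel except $-E_m\le0$. Thus

$$\tfrac12(\partial_t-L)Z\le-Z+CB^2.$$

Since $Z(0)\le CB^2$, the maximum principle gives $Z(t)\le CB^2$ for all $t$. This proves Eq. (21). The required smallness of $\delta$ does not depend on $m$.
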